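\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\teich}{\mathcal{T}}
\newcommand{\ml}{\mathcal{ML}}
\newcommand{\pml}{\mathcal{PML}}
\newcommand{\hteich}{\widehat{\mathcal{T}}}
\newcommand{\hml}{\widehat{\mathcal{ML}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\title[The unit ball of Thurston's norm as a compactification]{The unit ball of Thurston's norm as a compactification of Teichm\"uller space}
\author{Claude}
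\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the closed unit ball of Thurston's norm, in any tangent space of the Teichm\"uller space of a closed surface, is a model for a natural compactification of that Teichm\"uller space.
The compactification is the closure of the set of Liouville currents, taken without projectivising, among geodesic currents with values in $[0,\infty]$.
The currents which are infinite exactly along a chain-recurrent lamination correspond to the interior of the face associated with this lamination, and they form a Teichm\"uller space of hyperbolic structures on its complement.
On the way, we extend the earthquake theorem to a homeomorphism from a space of laminations with infinite weights onto the compactification.
Finally, we show that this boundary and Thurston's boundary are polar to each other: a unit tangent vector and a unit cotangent vector are limits of one sequence of hyperbolic surfaces if and only if their pairing equals $1$.
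\end{abstract}
\maketitle

\section{Introduction}
The Lipschitz metric introduced by Thurston in \cite{ThM} gives an asymmetric norm on every tangent space of the Teichm\"uller space $\teich(S)$ of a closed surface $S$.
Thurston identified the unit sphere of the dual norm with the space $\pml(S)$ of projective measured laminations.
The unit cotangent sphere is therefore a copy of a boundary of Teichm\"uller space, namely Thurston's boundary.
In this paper we show that the unit tangent sphere is also a boundary of Teichm\"uller space, of a different kind.

The faces of the unit tangent sphere are by now well understood.
Following work of Dumas--Lenzhen--Rafi--Tao \cite{DLRT} and Huang--Ohshika--Papadopoulos \cite{HOP}, Bar-Natan, Ohshika and Papadopoulos \cite{BOP} showed that they are indexed by the chain-recurrent geodesic laminations.
Ohshika and Papadopoulos \cite{OP} computed their dimensions, showed that the combinatorial type of the sphere is the same at all base points, and related its combinatorial automorphisms to mapping classes.
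These results suggest that the sphere is a moduli space attached to $S$ alone. They do not say what its points parametrise.

Our main result answers this question.
A hyperbolic structure is determined by its Liouville current, that is, by the cross-ratios it defines on the circle at infinity.
Instead of rescaling a divergent sequence of Liouville currents, we allow the limit to take the value $+\infty$.
This gives a compactification $\hteich(S)$, defined without any choice, on which the extended mapping class group acts.
\cref{main} says that \emph{for every $x\in\teich(S)$, the space $\hteich(S)$ is homeomorphic to the closed unit ball of Thurston's norm at $x$, in such a way that $\teich(S)$ is the interior and the currents which are infinite exactly along a lamination $\lambda$ form the interior of the face of $\lambda$.}

Thurston's boundary records the lamination along which a sequence of surfaces degenerates, with its projective measure, and forgets the rest of the surface.
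The boundary of $\hteich(S)$ forgets this measure and records the geometry which survives off the lamination.
We prove in \cref{strata} that the interior of the face of $\lambda$ is a properly embedded cell in the enhanced Teichm\"uller space of $S\setminus\lambda$, whose codimension is the number of orientable components of $\lambda$.
Thus the dimension formula of \cite{OP} counts the moduli of the complement of $\lambda$.
The invariance of the combinatorial type also gets an explanation: the unit balls at the various points are models of a single space.

The proof goes through a compactification $\hml(S)$ of the space of measured laminations, in which leaves may have infinite weight.
We first show that the earthquake map based at $x$ extends to a homeomorphism $\hml(S)\to\hteich(S)$ (\cref{earthquake}).
We then express the support function of each face as an integral of convex envelopes over the surface, and use this expression to construct a homeomorphism from $\hml(S)$ to the unit ball.
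In the last section we turn to the cotangent sphere, and prove that the two boundaries of Teichm\"uller space are related by the polarity between the two unit spheres (\cref{polarity}).

Several ingredients have antecedents.
Completing Teichm\"uller space by degenerate configurations of points on a circle, in analogy with $\overline{\mathcal M}_{0,n}$, is an idea of Fock and Goncharov \cite[\S13]{FG06}, \cite{FG16}.
Earthquakes with infinite weights on the boundary of a convex set were studied by Benedetti--Bonsante \cite[\S6.6]{BB}, and Bonsante--Krasnov--Schlenker \cite{BKS} proved an earthquake theorem for enhanced Teichm\"uller spaces.
Our uniqueness argument for earthquakes is Thurston's \cite{ThE}.
The integral formula \eqref{volume} for the length of a lamination is due to Barbot--Fillastre \cite{BF}, and our formula for faces is modelled on the secondary polytopes of \cite{GKZ}.
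The map to the ball is a variant of the moment maps used by Ji--Schilling \cite{JS} for horofunction compactifications of polyhedral norms; see also \cite{KL,Wa}.

\section{Preliminaries}
\subsection{Generalities}
The surface $S$ is closed, oriented and of genus at least $2$, so that $\dim\teich(S)=3|\chi(S)|$. We set $\Gamma=\pi_1(S)$.
We fix $x\in\teich(S)$ and use it to identify the universal cover of $S$ with $\HH$.
Let $\G$ be the space of unoriented geodesics of $\HH$. As a space of pairs of points at infinity, it does not depend on $x$.

A geodesic lamination will also be regarded as a closed $\Gamma$-invariant subset of $\G$.
It is \emph{chain-recurrent} if it is a Hausdorff limit of multi-curves; we count the empty lamination as chain-recurrent.
A \emph{region} of a lamination $\lambda$ is a component $R$ of its complement in $\HH$, and a \emph{piece} is a region or a leaf.
The lamination is \emph{complete} if all its regions are ideal triangles.
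The set of ideal points of $R$ is denoted by $\partial_\infty R$.
The components of its complement in the circle are the \emph{gaps} of $R$, and they correspond to the boundary leaves of $R$.
The \emph{forward endpoint} $g^+$ of a boundary leaf $g$ is the counterclockwise end of its gap.
We recall that a lamination has area zero and finitely many sublaminations, and that boundary leaves are dense in it.

Let $B_x\subset T_x\teich(S)$ be the closed unit ball of Thurston's norm, that is, the set of $v$ such that $d\ell_\nu(v)\le\ell_\nu(x)$ for all $\nu\in\ml(S)$, where $\ell_\nu$ is the length function.
We write $V=T_x^*\teich(S)$, and $\|p\|=\max_{v\in B_x}p(v)$ for $p\in V$.

\begin{theorem}[{\cite[Theorem 5.1]{ThM}}]
\label{cotangent}
The map $\nu\mapsto d\ell_\nu$ is a homeomorphism from $\ml(S)$ to $V$, and $\|d\ell_\nu\|=\ell_\nu(x)$.
\end{theorem}

For a non-empty chain-recurrent lamination $\lambda$, let $F_\lambda$ be the convex hull of the stretch vectors at $x$ along the maximal chain-recurrent laminations containing $\lambda$.
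By \cite{BOP}, these are the proper faces of $B_x$; our arguments will give another proof of this.
We put $F_\emptyset=B_x$ and count it as a face. The interior of a face is always its relative interior.

\subsection{Currents with infinite values}
\begin{definition}
An \emph{extended current} is a pair $\omega=(\lambda,m)$, where $\lambda\subset\G$ is closed and $\Gamma$-invariant, and $m$ is a $\Gamma$-invariant Radon measure on $\G\setminus\lambda$.
We call $\lambda$ its \emph{infinite locus} and $|\omega|=\lambda\cup\supp m$ its support.
We set $\omega(E)=\infty$ if $E$ meets $\lambda$, and $\omega(E)=m(E)$ otherwise.
We say that $\omega_n\to\omega$ if
$$\omega(U)\le\liminf\omega_n(U)\quad\text{and}\quad\limsup\omega_n(K)\le\omega(K)$$
for all open sets $U$ and all compact sets $K$.
\end{definition}

This means that $\omega_n(U)\to\infty$ for every open set $U$ meeting $\lambda$, and that $\omega_n\to m$ weakly on $\G\setminus\lambda$.

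\begin{lemma}
This is the convergence of a compact metrisable topology.
\end{lemma}
\begin{proof}
Given a sequence, extract a subsequence for which $\omega_n(U)$ converges in $[0,\infty]$ for all $U$ in a countable base.
Let $\lambda$ be the set of geodesics all of whose basic neighbourhoods give the limit $\infty$.
Off $\lambda$ the sequence is locally bounded, so a further subsequence converges.
For $f\ge0$ continuous with compact support, the function
$\omega\mapsto\int_0^\infty\bigl(1-e^{-\omega((f-t)_+)}\bigr)dt$
is sequentially continuous, because the integrand converges for every $t>0$ other than $\max_\lambda f$.
Countably many such functions separate points, and they define the required metric.
\end{proof}

Four points $a,b,c,d$ in cyclic order on the circle define two \emph{boxes} of geodesics, $Q=[a,b]\times[c,d]$ and $Q^\perp=[b,c]\times[d,a]$.
The Liouville current $L_y$ of $y\in\teich(S)$ is given by
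$$L_y(Q)=\log\frac{|a-c|\,|b-d|}{|a-d|\,|b-c|},$$
where the four points are read on the boundary of the universal cover of $y$. It satisfies
\begin{equation}
\label{ptolemy}
e^{-L_y(Q)}+e^{-L_y(Q^\perp)}=1.
\end{equation}
Both $\teich(S)$ and $\ml(S)$ are embedded in the space of geodesic currents \cite{Bo88}.

\begin{definition}
We denote by $\hteich(S)$ and $\hml(S)$ the closures of $\teich(S)$ and $\ml(S)$ in the space of extended currents, and by $\hteich_\lambda$ the set of points of $\hteich(S)$ whose infinite locus is $\lambda$.
\end{definition}

The extended mapping class group acts on both spaces by homeomorphisms.
Since crossing is an open condition, the support of a point of $\hml(S)$ is a geodesic lamination. If its infinite locus is empty, the point belongs to $\ml(S)$.
If multi-curves $\gamma_n$ converge to $\lambda$ in the Hausdorff topology, then $n\gamma_n\to(\lambda,0)$.
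So every chain-recurrent lamination is the infinite locus of a point of $\hml(S)$.

\subsection{Earthquakes}
The left earthquake along $\nu\in\ml(S)$ is a map $A\colon\HH\to\mathrm{PSL}_2(\reals)$, constant on each piece of $|\nu|$ and defined up to multiplication on the left by a constant.
We use the following facts from \cite{ThE,K83} and \cite[\S3.11]{EM}.
\begin{enumerate}[(E1)]
\item The isometry $A(z)^{-1}A(z')$ is a limit of ordered products of translations along leaves meeting $[z,z']$, each to the left as seen from $z$.
Their total length is the measure of the segment, up to a convention for atoms at $z$ and $z'$.
The construction applies to any measured lamination of an open convex set, and the values of $A$ on a dense set determine the measured lamination.
The isometry is continuous under weak convergence of the measures near $[z,z']$, provided that $z,z'$ are off the support of the limit.
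\item There is a homeomorphism $h$ of the circle which agrees with $A(z)$ at the ideal points of the piece containing $z$, and $A(z)^{-1}h$ moves the remaining points counterclockwise.
In other words, given a lift $\tilde h$ to $\reals$, each $A(z)$ has a lift $\tilde A(z)\le\tilde h$, with equality at these ideal points.
The Liouville current of the resulting surface $E_x(\nu)$ is the pull-back of $L_x$ by $h$.
\item The map $E_x\colon\ml(S)\to\teich(S)$ is a homeomorphism.
\end{enumerate}

\subsection{Transverse cocycles}
A \emph{transverse cocycle} for a lamination $\mu$ is a finitely additive signed transverse measure, defined on the transverse arcs with endpoints off $\mu$.
Let $\Hc(\mu)$ be the space of transverse cocycles.
For a sublamination $\lambda$ of $\mu$, the space $\Hc(\lambda)$ is the subspace of those which vanish on all arcs disjoint from $\lambda$.
A train track neighbourhood $\tau$ of $\mu$ is \emph{snug} if no leaf-free strip runs from one cusp of $\tau$ to another, so that the complementary components of $\tau$ and $\mu$ correspond. Arbitrarily thin snug neighbourhoods exist.
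We write $\chi(\mu)=\chi(\tau)$, and $n_o(\mu)$ for the number of orientable components of $\mu$.
The following results are Bonahon's; see \cite[Theorems 11, 15, 17]{Bo97} and \cite{Bo96}.
\begin{enumerate}[(B1)]
\item If $\tau$ is snug, evaluation on ties identifies $\Hc(\mu)$ with the space of real solutions of the switch conditions. Its dimension is $-\chi(\mu)+n_o(\mu)$.
\item Every $\alpha\in\Hc(\mu)$ extends uniquely to a $\Gamma$-invariant H\"older distribution, that is, a continuous linear form on compactly supported H\"older functions on $\mu\subset\G$.
This distribution is locally determined by the values of $\alpha$ on arcs.
\item If $\mu$ is complete, the shear cocycle is a diffeomorphism from $\teich(S)$ onto an open subset of $\Hc(\mu)$.
Its value across a leaf separating two adjacent triangles is the logarithm of the cross-ratio of their four vertices.
\end{enumerate}

\begin{lemma}
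\label{approximation}
Suppose that the supports of $\nu_n\in\ml(S)$ converge to $\mu$ in the Hausdorff topology.
Then there are $\alpha_n\in\Hc(\mu)$ such that, for each transverse arc $k$, we have $\alpha_n(k)=\nu_n(k)$ for all large $n$.
\end{lemma}
\begin{proof}
Fix a snug neighbourhood $\tau$ of $\mu$. It carries $\nu_n$ for large $n$; let $\alpha_n$ be the cocycle with the same weights as $\nu_n$.
Given $k$, take a thinner snug neighbourhood $\tau'\subset\tau$ which meets $k$ along ties.
For large $n$ it also carries $\nu_n$, and defines a cocycle $\alpha_n'$ with $\alpha_n'(k)=\nu_n(k)$.
The weights on $\tau$ are sums of weights on $\tau'$, so $\alpha'_n$ and $\alpha_n$ have the same weights on $\tau$. They are equal by (B1).
\end{proof}

\section{Earthquakes with infinite weights}
\label{infinite}
In this section we extend $E_x$ to $\hml(S)$.
Let $\nu_n\in\ml(S)$ converge to $\nu=(\lambda,m)$ with $\lambda\ne\emptyset$.
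Let $A_n$ and $h_n$ be the earthquake and the boundary map of $\nu_n$, and let $L_n$ be the Liouville current of $E_x(\nu_n)$.

Fix a region $R$ of $\lambda$ and a point $o\in R\setminus|\nu|$, and normalise by $A_n(o)=\mathrm{id}$.
By (E1), for $z\in R\setminus|\nu|$ the isometry $A_n(z)$ converges to $A(z)$, where $A$ is the earthquake along $m$ on $R$.
Choose the lifts so that $\min(\tilde h_n-\mathrm{id})=0$.
By Helly's theorem, along a subsequence $\tilde h_n$ converges to a non-decreasing left-continuous function $\tilde h_R$ at its points of continuity. This function commutes with translation by $2\pi$, and we write $h_R$ for the induced map of the circle.

\begin{lemma}
\label{contact}
For $z\in R\setminus|\nu|$, the map $A(z)$ has a lift $\tilde A(z)\le\tilde h_R$ such that $z$ lies in the convex hull of the contact set $\{\tilde A(z)=\tilde h_R\}$.
The function $\tilde h_R$ is not constant near any point of $\partial_\infty R$.
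\end{lemma}
\begin{proof}
The lifts $\tilde A_n(z)$ of (E2) converge along a subsequence to a lift $\tilde A(z)\le\tilde h_R$.
The point $z$ lies in the convex hull of at most three ideal points $\xi_n^i$ of its piece for $\nu_n$, and we may assume that $\xi_n^i\to\xi^i$.
Then $z$ lies in the convex hull of the $\xi^i$. By monotonicity and left-continuity,
$$\tilde h_R(\xi^i)\le\liminf\tilde h_n(\xi^i_n)=\tilde A(z)(\xi^i),$$
so the $\xi^i$ are contact points.

Let $I$ be an open arc meeting $\partial_\infty R$. Choose $z\in R\setminus|\nu|$ outside the convex hull of the complement of $I$.
There is then a contact point $\xi\in I$, and for $\xi'>\xi$ we have $\tilde h_R(\xi')\ge\tilde A(z)(\xi')>\tilde h_R(\xi)$.
\end{proof}

\begin{lemma}
\label{gap}
On the gap of a boundary leaf $g$ of $R$, the function $\tilde h_R$ is constant, and $h_R$ takes the value
$$w_g=\lim_{z\to g}A(z)(g^+),$$
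where $z\in R\setminus|\nu|$ approaches $g$ along a perpendicular. In particular $w_g$ depends only on $\nu$ and $o$.
\end{lemma}
\begin{proof}
We use the upper half-plane, with $g$ the imaginary axis, $g^+=0$ and gap $(-\infty,0)$.
Fix $J=[-K,K]$ with $K\geq1$.
Let $U_\delta$ be the set of geodesics with endpoints $a,b$ such that $|a|<\delta$ and $|b|>1/\delta$.
Translation along such a geodesic towards $a$ is generated by the vector field $(a-\xi)(b-\xi)/(b-a)$.
This field vanishes at $a$, and its derivative $-1+2(\xi-a)/(b-a)$ is at most $-1/2$ on $J$ when $\delta$ is small.
Hence a product of such translations, of total length $M$, maps $J$ and $[-\delta,\delta]$ into themselves and is $e^{-M/2}$-Lipschitz on $J$.

Take $z\in R\setminus|\nu|$ and $z'$ on the unit semicircle, close to $i$ and on opposite sides of $g$.
The laminations $\nu_n$ have leaves converging to $g$, which their other leaves cannot cross.
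So if $z,z'$ are close enough to $i$, then for large $n$ all the leaves of $\nu_n$ meeting $[z,z']$ are in $U_\delta$.
Their mass tends to infinity, because $g\in\lambda$.
By (E1), the interval $A_n(z)^{-1}A_n(z')(J)$ meets $[-\delta,\delta]$ and its length tends to $0$.

The piece containing $z'$ has an ideal point $\xi_n\in(-\delta,\delta)$. For $\xi\in[-K,-\delta]$, (E2) gives
$$\tilde A_n(z')(\xi)\le\tilde h_n(\xi)\le\tilde h_n(\xi_n)=\tilde A_n(z')(\xi_n).$$
Thus $h_n([-K,-\delta])\subset A_n(z')(J)$.
Since $A_n(z)\to A(z)$, the function $\tilde h_R$ is constant on $(-K,-\delta)$, and the value of $h_R$ there lies in $A(z)([-\delta,\delta])$.
As $K$ and $\delta$ are arbitrary, $\tilde h_R$ is constant on the gap.

Finally, fix one such point $z_0$. For $z$ between $z_0$ and $i$, the map $A(z_0)^{-1}A(z)$ is a $1$-Lipschitz map of $[-1,1]$ into itself, by the first paragraph.
So the length of $A(z)([-\delta,\delta])$ tends to $0$ with $\delta$, uniformly in $z$. This proves the formula.
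\end{proof}

By these two lemmas, the points $w_g$ associated with the boundary leaves of $R$ are distinct, and they have the same cyclic order as the gaps.

We call a point of the circle \emph{generic} if it is not an ideal point of any piece of $\lambda$.
Almost every point is generic, by ergodicity of the geodesic flow.
A generic point lies in a gap of every region. In particular the gaps of $R$ are dense, and the points $w_g$ determine $h_R$.
A box is generic if its four vertices are.

\begin{lemma}
\label{boxes}
Let $Q$ be a generic box.
\begin{enumerate}[(1)]
\item If $Q$ contains a leaf of $\lambda$, then $L_n(Q)\to\infty$.
\item If $Q^\perp$ contains a leaf of $\lambda$, then $L_n(Q)\to0$.
\item Otherwise, the vertices of $Q$ lie in four distinct gaps of some region, and $L_n(Q)$ tends to the $L_x$-mass of the box defined by the four corresponding points $w_g$.
\end{enumerate}
\end{lemma}
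\begin{proof}
Write $Q=[a,b]\times[c,d]$. It suffices to obtain the stated limits along the subsequences used to define the maps $h_R$.

In case (1), the interior of $Q$ contains a boundary leaf $g$ of some region $R$.
One of the arcs $[b,c]$ and $[d,a]$ lies in the gap of $g$, so it is collapsed by $\tilde h_R$.
By \cref{contact}, $\tilde h_R$ has a positive increment on each of $[a,b]$ and $[c,d]$.
Hence the denominator in the formula for $L_n(Q)$ tends to $0$ and the numerator does not.
Case (2) follows from (1) and \eqref{ptolemy}.

In case (3), let $z$ be the intersection of the diagonals $(a,c)$ and $(b,d)$.
A leaf through $z$ would belong to $Q$ or $Q^\perp$, so $z$ lies in a region $R$.
A boundary leaf of $R$ cannot separate two opposite vertices from $z$, by convexity. It cannot separate exactly two adjacent vertices from $z$, since it is in neither box.
The vertices therefore lie in distinct gaps of $R$, and \cref{gap} gives the limit.
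\end{proof}

Conversely, generic points in four distinct gaps of a region always define a box of the third type.

\begin{theorem}
\label{earthquake}
The earthquake map extends to a homeomorphism $\widehat E_x\colon\hml(S)\to\hteich(S)$ which preserves the infinite locus.
\end{theorem}
\begin{proof}
Let $\nu_n\to\nu=(\lambda,m)$ as above, and let $L$ be any limit point of $(L_n)$.
Every geodesic has a base of neighbourhoods consisting of generic boxes, so by \cref{boxes} the infinite locus of $L$ is $\lambda$.
For generic boxes disjoint from $\lambda$, the limit of $L_n(Q)$ is unchanged by a small motion of the vertices, hence it equals $L(Q)$.
These values determine $L$, and they depend only on $\nu$.
So $E_x(\nu_n)$ converges to a limit depending only on $\nu$. When $\lambda=\emptyset$ the same is true by (E3).
It follows that $E_x$ has a continuous extension, which is surjective by compactness.

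It remains to prove injectivity. Suppose that $\nu=(\lambda,m)$ and $\nu'=(\lambda,m')$ have the same image. By (E3) we may assume that $\lambda\ne\emptyset$.
Fix a region $R$, and mark with a prime the objects associated with $\nu'$.
By \cref{boxes}(3), the configurations $(w_g)$ and $(w'_g)$ have the same cross-ratios.
After composing $A'$ with an isometry, we may therefore assume that $\tilde h_R=\tilde h'_R$.

Let $z\in R\setminus(|\nu|\cup|\nu'|)$, and let $C,C'$ be the contact sets of $A(z)$ and $A'(z)$.
As $A$ and $A'$ are constant near $z$, \cref{contact} shows that the convex hulls of $C$ and $C'$ both contain a neighbourhood of $z$.
The function $\tilde A(z)-\tilde A'(z)$ is non-negative on $C$ and non-positive on $C'$.
If $A(z)\ne A'(z)$, it has at most two zeros on the circle, and the two convex hulls would have disjoint interiors.
Hence $A=A'$ on a dense subset of $R$, and $m=m'$ by (E1).
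\end{proof}

\section{Convex envelopes and the cotangent norm}
We now regard $\HH$ both as the hyperboloid in Minkowski space $\reals^{2,1}$ and as the Klein disc.
A function $f$ on the hyperboloid is identified with the function $\sqrt{1-|z|^2}\,f(z)$ on the disc, so that linear functions become affine ones.
Convexity and boundary values will refer to the function on the disc. Invariance under $\Gamma$, boundedness, the Laplacian $\Delta$ and integrals will refer to the function on the hyperboloid.

Call $f$ \emph{equivariant} if $f\circ\gamma-f$ is affine for every $\gamma\in\Gamma$. It then defines a cocycle, and a class in $H^1(\Gamma,\reals^{2,1})$.
For $\nu\in\ml(S)$ and $o\in\HH$, put
\begin{equation}
\label{potential}
f^o_\nu(z)=\int_{\{g\text{ separating }o\text{ from }z\}}\sinh d(z,g)\,d\nu(g).
\end{equation}
If $o$ lies on a leaf, we regard it as lying on a chosen side.
This function is non-negative, convex, and affine on each piece of $|\nu|$. Changing $o$ changes it by an affine function, so it is equivariant.
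The distribution $(\Delta-2)f^o_\nu$ is the product of $\nu$ and arc length along the leaves.

The class of $f^o_\nu$ is the infinitesimal earthquake along $\nu$, under the usual identification $H^1(\Gamma,\reals^{2,1})\cong T_x\teich(S)$ \cite{Me,BF}.
This vector is dual to $d\ell_\nu$ for the Weil--Petersson symplectic form \cite{Wo,K85}.
We may therefore identify $H^1(\Gamma,\reals^{2,1})$ linearly with $V$, so that the class of $f^o_\nu$ is $d\ell_\nu$.
We fix a cocycle in each class $p\in V$, depending linearly on $p$.

Affine functions satisfy $(\Delta-2)f=0$, and $\Delta-2$ is invertible on $S$.
So there is a unique smooth function $s_p$ with the cocycle of $p$ such that $(\Delta-2)s_p=0$.
It extends continuously to the closed disc \cite{BF}; let $\varphi_p$ be its boundary value, which is linear in $p$.
Any locally bounded function with the same cocycle differs from $s_p$ by a bounded function, and hence also tends to $\varphi_p$ at the circle.

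\begin{definition}
For a geodesic lamination $\lambda$ and $p\in V$, let $u_{p,\lambda}$ be the function which on each region $R$ of $\lambda$ is the convex envelope of $\varphi_p|_{\partial_\infty R}$.
We write $u_p=u_{p,\emptyset}$, and
$$N_\lambda(p)=2\int_S(s_p-u_{p,\lambda})\,dA.$$
\end{definition}

The function $u_{p,\lambda}$ is defined almost everywhere, has the cocycle of $p$, increases with $\lambda$, and is superadditive in $p$. In particular,
\begin{equation}
\label{sandwich}
u_q\le u_{p+q,\lambda}-u_{p,\lambda}\le-u_{-q}.
\end{equation}
Taking $p=0$ shows that the integrand defining $N_\lambda$ is bounded.

A convex function with boundary values $\varphi_p$ which is affine on the pieces of a lamination is the convex envelope of $\varphi_p$.
So for $p=d\ell_\nu$ the functions $u_p$ and $f^o_\nu$ differ by an affine function, and by \cref{cotangent},
\begin{equation}
\label{volume}
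\|p\|=\ell_\nu(x)=\int_S(\Delta-2)(u_p-s_p)=2\int_S(s_p-u_p)\,dA=N_\emptyset(p).
\end{equation}
The function $N_\lambda$ is sublinear and at most $N_\emptyset$. It is thus the support function of a compact convex set $K_\lambda\subset B_x$.
We have $K_\emptyset=B_x$, and $K_{\lambda'}\subset K_\lambda$ when $\lambda\subset\lambda'$.
A covector $p$ is constant on $K_\lambda$ if and only if $N_\lambda(p)+N_\lambda(-p)=0$, that is, $u_{p,\lambda}=-u_{-p,\lambda}$. Hence
\begin{equation}
\label{constant}
p\text{ is constant on }K_\lambda\iff\varphi_p\text{ is affine on }\partial_\infty R\text{ for every region }R.
\end{equation}

\begin{definition}
Let $\nu=(\lambda,m)$ be an extended current whose support is a lamination.
We say that $p\in V$ \emph{represents} $\nu$ if on each region $R$ of $\lambda$ the function $u_{p,\lambda}-f^o_m$ is affine, where $o\in R$ and $f^o_m$ is defined by \eqref{potential}.
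\end{definition}

For example, $d\ell_\nu$ represents $\nu\in\ml(S)$, and $0$ represents $(\lambda,0)$.
The next proposition is the main estimate of the paper. It holds however fast the representing covectors go to infinity.

\begin{proposition}
\label{convergence}
Suppose that $p_n$ represents $\nu_n=(\lambda_n,m_n)$, that $p$ represents $\nu=(\lambda,m)$, and that $\nu_n\to\nu$. Then for every $q\in V$,
$$N_{\lambda_n}(p_n+q)-N_{\lambda_n}(p_n)\longrightarrow N_\lambda(p+q)-N_\lambda(p).$$
\end{proposition}
\begin{proof}
The left side is $2\int_S\bigl(s_q-(u_{p_n+q,\lambda_n}-u_{p_n,\lambda_n})\bigr)dA$.
By \eqref{sandwich}, the integrand is bounded independently of $n$.
So it suffices to prove that it converges pointwise on each region $R$ of $\lambda$.

Choose $o\in R\setminus|\nu|$. For large $n$ it lies in a region $R_n$ of $\lambda_n$.
Let $f_n$ be the lower semicontinuous convex function on the plane which equals $f^o_{m_n}$ on $R_n$ and $+\infty$ outside $\overline{R_n}$. Define $f$ in the same way from $m$ and $R$.

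If $z\in R$, then $f_n(z)\to f(z)$ by weak convergence off $\lambda$.
Suppose that $z$ is a point of the open disc outside $\overline R$. Then some boundary leaf of $R$ separates $o$ from $z$.
For a small neighbourhood $U$ of this leaf and a constant $c>0$, we have either $z\notin\overline{R_n}$ or $f_n(z)\ge c\,\nu_n(U)$.
So $f_n(z)\to\infty$.
Thus $f_n\to f$ on a dense subset of the plane. For convex functions whose limit has a domain with non-empty interior, this is equivalent to epi-convergence \cite[Theorem 7.17]{RW}.

Write $f_n=u_{p_n,\lambda_n}+a_n$ on $R_n$, with $a_n$ affine.
The convex envelope of $f_n-u_{-q}$ is equal to $u_{p_n+q,\lambda_n}+a_n$ on $R_n$.
Indeed, the latter function is convex and lies below $f_n-u_{-q}$ by \eqref{sandwich}, and it is the convex envelope of the values of $f_n-u_{-q}$ on $\partial_\infty R_n$.
The corresponding statement holds for $f$.

Since $u_{-q}$ is continuous on the closed disc, $f_n-u_{-q}$ epi-converges to $f-u_{-q}$.
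The closed disc is compact, so the Legendre transforms of these functions converge pointwise.
Their convex envelopes therefore epi-converge \cite[Theorem 11.34]{RW}, and hence converge pointwise on $R$.
Subtracting $f_n$, we find that $u_{p_n+q,\lambda_n}-u_{p_n,\lambda_n}$ tends to $u_{p+q,\lambda}-u_{p,\lambda}$ on $R$.
\end{proof}

\section{Infinite loci and faces}
To apply \cref{convergence}, we need to know that points of $\hml(S)$ are represented. The covectors will come from transverse cocycles.

\begin{lemma}
\label{cocycle represents}
Let $\lambda$ be a sublamination of $\mu$. Suppose that $\alpha\in\Hc(\mu)$ agrees with a positive measure $m$ on the arcs disjoint from $\lambda$.
Then $(\lambda,m)$ is represented by some $p\in V$.
\end{lemma}
\begin{proof}
Take $o$ off $\mu$. The function equal to $\sinh d(z,g)$ when $g$ separates $o$ from $z$, and to $0$ otherwise, is a compactly supported Lipschitz function of $g\in\mu$.
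Its support and Lipschitz norm are locally bounded in $z$.
By (B2), we can replace $\nu$ by $\alpha$ in \eqref{potential}, and obtain a locally bounded function $f_\alpha^o$.
Changing $o$ again changes it by an affine function, so it is equivariant.
Let $p$ be its class. After adding an affine function, we may assume that it tends to $\varphi_p$ at the circle.

On a region $R$ of $\lambda$, this function agrees up to an affine function with $f^{o'}_m$ for $o'\in R$, by (B2).
It is thus convex on $R$, and affine on the pieces of $\lambda\cup\supp m$ contained in $R$.
The ideal points of these pieces lie in $\partial_\infty R$, so the function equals $u_{p,\lambda}$ on $R$.
\end{proof}

\begin{proposition}
\label{representation}
Let $\nu=(\lambda,m)\in\hml(S)$.
\begin{enumerate}[(1)]
\item Some $p\in V$ represents $\nu$.
\item The lamination $\lambda$ is chain-recurrent.
\item For every proper sublamination $\lambda_0$ of $\lambda$, possibly empty, there is a non-zero measure $m_0$ supported in $\lambda\setminus\lambda_0$ such that $(\lambda_0,m_0)$ is represented by some covector.
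\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $\lambda\ne\emptyset$.
Take $\nu_n\in\ml(S)$ converging to $\nu$, whose supports converge to a lamination $\mu\supset|\nu|$, and let $\alpha_n\in\Hc(\mu)$ be given by \cref{approximation}.
For a transverse arc $k$, the sequence $\alpha_n(k)$ tends to $m(k)$ if $k$ is disjoint from $\lambda$, and to $\infty$ otherwise.

(1) The evaluations on arcs disjoint from $\lambda$ span the dual of the finite-dimensional space $\Hc(\mu)/\Hc(\lambda)$.
So the classes of the $\alpha_n$ converge in this quotient to the class of some $\alpha$, which agrees with $m$ off $\lambda$.
Now apply \cref{cocycle represents}.

(2) Since these classes converge, we can write $\alpha_n=\beta_n+r_n$ with $\beta_n\in\Hc(\lambda)$ and $r_n$ bounded.
Then $\beta_n(k)\to\infty$ for every arc meeting $\lambda$.
Hence the switch conditions of every snug neighbourhood of $\lambda$ have a positive solution, and so a positive integral one.
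Every such neighbourhood thus carries a multi-curve running over all its branches. These multi-curves converge to $\lambda$ as the neighbourhoods become thinner.

(3) Some arc disjoint from $\lambda_0$ meets $\lambda$. So the norm $t_n$ of the class of $\alpha_n$ in $\Hc(\mu)/\Hc(\lambda_0)$ tends to infinity.
Along a subsequence, the class of $\alpha_n/t_n$ converges to a non-zero class $[\alpha]$.
The cocycle $\alpha$ is non-negative on the arcs disjoint from $\lambda_0$, and zero on those disjoint from $\lambda$.
As laminations are transversely totally disconnected, it defines off $\lambda_0$ a non-zero measure $m_0$ supported in $\lambda$.
Apply \cref{cocycle represents} again.
\end{proof}

\begin{lemma}
\label{exposing}
Suppose that $p$ represents $(\lambda_0,m_0)$, and put $\lambda_1=\lambda_0\cup\supp m_0$.
Then $K_{\lambda_1}$ is the face of $K_{\lambda_0}$ on which $p$ attains its maximum.
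In particular, for non-zero $\nu\in\ml(S)$,
$$K_{|\nu|}=\{v\in B_x\mid d\ell_\nu(v)=\ell_\nu(x)\}.$$
\end{lemma}
\begin{proof}
The covector $tp$ represents $(\lambda_0,tm_0)$, which tends to $(\lambda_1,0)$ as $t\to\infty$. By \cref{convergence},
\begin{equation}
\label{ray}
N_{\lambda_0}(tp+q)-N_{\lambda_0}(tp)\longrightarrow N_{\lambda_1}(q).
\end{equation}
By homogeneity, this limit is the directional derivative of $N_{\lambda_0}$ at $p$. As a function of $q$, it is the support function of the face in question \cite[\S23]{Ro}.
\end{proof}

\begin{proposition}
\label{faces}
If $\lambda$ is chain-recurrent, then $K_\lambda$ is a face of $B_x$.
For any lamination $\lambda'$, we have $K_{\lambda'}\subset K_\lambda$ if and only if $\lambda\subset\lambda'$.
\end{proposition}
\begin{proof}
Recall that $(\lambda,0)\in\hml(S)$.
Let $\lambda_0$ be maximal among the sublaminations of $\lambda$ for which $K_{\lambda_0}$ is a face; the empty lamination is one of them.
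If $\lambda_0\ne\lambda$, then \cref{representation}(3) and \cref{exposing} give a larger sublamination $\lambda_1$ such that $K_{\lambda_1}$ is a face of $K_{\lambda_0}$, hence of $B_x$.
So $\lambda_0=\lambda$.

One direction of the second statement has already been noted.
For the other, suppose that $K_{\lambda'}\subset K_\lambda$ and that $\lambda_0=\lambda\cap\lambda'$ differs from $\lambda$.
Take $m_0$ and a representing covector $p$ from \cref{representation}(3).
By \cref{exposing}, $p$ takes the constant value $N_{\lambda_0}(p)$ on $K_\lambda$, and therefore on $K_{\lambda'}$. Thus
$$0=N_{\lambda_0}(p)+N_{\lambda'}(-p)=2\int_S(-u_{-p,\lambda'}-u_{p,\lambda_0})\,dA.$$
The integrand is non-negative, since $u_{p,\lambda_0}\le u_{p,\lambda'}\le-u_{-p,\lambda'}$.
So the convex function $u_{p,\lambda_0}$ is concave, hence affine, on every region of $\lambda'$.
But a leaf in the support of $m_0$ is not a leaf of $\lambda'$. It therefore meets a region of $\lambda'$, and $u_{p,\lambda_0}$ is not affine there. This is a contradiction.
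\end{proof}

\section{The unit ball as a compactification}
Let $\rho$ be the probability measure on $V$ with density proportional to $e^{-\|q\|}$.
A support function on $V$ is differentiable almost everywhere, and its gradient is a vector in $T_x\teich(S)$.

\begin{lemma}
\label{moment}
Let $K\subset T_x\teich(S)$ be a compact convex set with support function $N$.
The map $p\mapsto\int_V\nabla N(p+q)\,d\rho(q)$ sends $V$ onto the interior of $K$.
Two covectors have the same image if and only if their difference is constant on $K$.
\end{lemma}
\begin{proof}
Translate $K$ so that it contains $0$. Then $N$ descends to the quotient of $V$ by the covectors vanishing on $K$.
On this quotient, our map is the gradient of the differentiable convex function $G(p)=\int N(p+q)\,d\rho(q)$.

If $G$ is affine on a segment of direction $r$, then $N$ is affine on almost every translate of this segment, hence on every translate, and hence on the line $\reals r$.
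This forces $r$ to vanish on $K$. So $G$ is strictly convex on the quotient.
Since $G-N$ is bounded, the domain of the Legendre transform of $G$ is $K$.
The gradient of $G$ is therefore a bijection from the quotient onto the interior of $K$ \cite[Theorem 26.5]{Ro}.
\end{proof}

For $\nu=(\lambda,m)\in\hml(S)$, choose a covector $p$ representing it and set
$$\Phi_x(\nu)=\int_V\nabla N_\lambda(p+q)\,d\rho(q).$$
By \cref{convergence} applied to a constant sequence, this does not depend on $p$.
We can now prove our main result.

\begin{theorem}
\label{main}
For every $x\in\teich(S)$, the map
$$\Psi_x=\Phi_x\circ\widehat E_x^{-1}\colon\hteich(S)\longrightarrow B_x$$
is a homeomorphism.
The set $\hteich_\lambda$ is non-empty if and only if $\lambda$ is a chain-recurrent lamination, and then $\Psi_x$ maps it onto the interior of the face $F_\lambda$.
In particular, $\hteich(S)$ is a closed ball whose interior is $\teich(S)$.
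\end{theorem}
\begin{proof}
By \cref{earthquake}, it suffices to prove the corresponding statements for $\Phi_x$.
The statement about non-emptiness is \cref{representation}(2), together with the remark that $(\lambda,0)\in\hml(S)$ when $\lambda$ is chain-recurrent.

If $\nu_n\to\nu$, then by \cref{convergence} the convex functions $q\mapsto N_{\lambda_n}(p_n+q)-N_{\lambda_n}(p_n)$ converge pointwise.
Their gradients lie in $B_x$ and converge almost everywhere \cite[Theorem 24.5]{Ro}. So $\Phi_x$ is continuous.

By \cref{moment}, $\Phi_x(\lambda,m)$ lies in the interior of $K_\lambda$.
By \cref{faces}, the sets $K_\lambda$ are distinct faces, so their interiors are disjoint.
Hence $\Phi_x(\lambda,m)$ determines $\lambda$.
Suppose that $(\lambda,m)$ and $(\lambda,m')$, represented by $p$ and $p'$, have the same image.
Then $p-p'$ is constant on $K_\lambda$, and by \eqref{constant} the function $u_{p,\lambda}-u_{p',\lambda}$ is affine on every region.
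Applying $\Delta-2$ gives $m=m'$. So $\Phi_x$ is injective.

By \cref{cotangent,moment}, the image of $\Phi_x$ contains the interior of $B_x$. It is compact, so it is all of $B_x$.
Thus $\Phi_x$ is a homeomorphism.
It follows that the points with infinite locus $\lambda$ fill the interior of $K_\lambda$, and that every face of $B_x$ is some $K_\lambda$.

It remains to check that $K_\lambda=F_\lambda$.
Let $\mu$ be a maximal chain-recurrent lamination. It is complete \cite[\S2.2]{BOP}, so $N_\mu$ is linear and $K_\mu$ is a point.
Take multi-curves $\gamma_n\to\mu$ and maximal chain-recurrent laminations $\mu_n\supset\gamma_n$. Then $\mu_n\to\mu$.
The stretch vector along $\mu_n$ lies in $K_{\gamma_n}$ by \cref{exposing}, and $N_{\gamma_n}\to N_\mu$ by \cref{convergence}.
Stretch vectors depend continuously on the lamination \cite[Lemma 2.6]{OP}, so $K_\mu$ is the stretch vector along $\mu$.
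For general $\lambda$, the extreme points of $K_\lambda$ are the minimal faces contained in it.
By \cref{faces}, these are the $K_\mu$ with $\mu\supset\lambda$ maximal chain-recurrent. Hence $K_\lambda=F_\lambda$.
\end{proof}

Two of the results of \cite{OP} now hold in a canonical form.
The homeomorphisms $\Psi_y\circ\Psi_x^{-1}\colon B_x\to B_y$ preserve the labelling of faces and are compatible with composition.
The permutations of the faces of $B_x$ given by mapping classes come from an action on $B_x$, namely the action on $\hteich(S)$.

\section{Faces as Teichm\"uller spaces}
In this section, $\lambda$ is a non-empty chain-recurrent lamination. We describe the points of $\hteich_\lambda$ geometrically.

\begin{definition}
A \emph{framed structure} on $S\setminus\lambda$ assigns to each region $R$ of $\lambda$, in a $\Gamma$-invariant way, a configuration $(w_g)$ of distinct points of the circle, taken up to $\mathrm{PSL}_2(\reals)$.
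The points are indexed by the boundary leaves of $R$ and have the same cyclic order as these leaves.
We denote by $\mathcal X(\lambda)$ the space of framed structures, with the topology of convergence of cross-ratios.
\end{definition}

This is the enhanced Teichm\"uller space of $S\setminus\lambda$ in the sense of Fock and Goncharov \cite{FG07}.
Its points are the hyperbolic structures on $S\setminus\lambda$ with the given crowns, in which each closed boundary curve is either a cusp or a geodesic with a sign.

To obtain coordinates, add finitely many isolated leaves to $\lambda$ so as to get a complete lamination $\mu$, choosing the directions of spiralling so that the vertices of the triangles in each region $R$ are the forward endpoints of the boundary leaves of $R$.
Let $e$ be the number of leaves added on $S$.
The triangles in $R$ are glued along a tree. So the logarithms of the cross-ratios across the added leaves identify $\mathcal X(\lambda)$ with $\reals^e$.

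\cref{infinite} associates a framed structure with each $L\in\hteich_\lambda$.
By \cref{boxes}(3), its cross-ratios are read from the masses which $L$ gives to generic boxes, so it does not depend on $x$.

\begin{theorem}
\label{strata}
The map $\hteich_\lambda\to\mathcal X(\lambda)$ is a proper embedding.
Its image is a cell of dimension $3|\chi(S)|-\dim\Hc(\lambda)$ and of codimension $n_o(\lambda)$.
If $\lambda$ has no orientable component, the map is a homeomorphism.
\end{theorem}
\begin{proof}
The framed structure determines the masses of all generic boxes, so the map is injective.
These masses are locally constant in the vertices, hence continuous functions on $\hteich_\lambda$. So the map is continuous.

Suppose that the framed structures of $L^j\in\hteich_\lambda$ converge in $\mathcal X(\lambda)$, and let $L$ be a limit point of $(L^j)$.
The infinite locus of $L$ contains $\lambda$.
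Any geodesic outside $\lambda$ lies in the interior of a generic box $Q$ disjoint from $\lambda$, and $L^j(Q)$ is bounded by \cref{boxes}.
So $L\in\hteich_\lambda$, and the map is proper.

By \cref{main}, $\hteich_\lambda$ is a cell of dimension $\dim F_\lambda$.
We compute this dimension, recovering \cite[Theorem 4.1]{OP}.
When $p\in H^1(\Gamma,\reals^{2,1})$ is viewed as a tangent vector, $\varphi_p$ is the vector field which describes the infinitesimal motion of the circle at infinity, and affine functions correspond to M\"obius fields \cite{Me,BF}.
The vertices of the triangles of $\mu$ in $R$ are dense in $\partial_\infty R$.
So by \eqref{constant}, $p$ is constant on $F_\lambda$ if and only if the cross-ratios across the added leaves have derivative zero in this direction.
This means that the derivative of the shear cocycle of $\mu$ lies in $\Hc(\lambda)$.
By (B3), these $p$ form a space of dimension $\dim\Hc(\lambda)$. Hence $\dim F_\lambda=3|\chi(S)|-\dim\Hc(\lambda)$.

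Finally, $3|\chi(S)|=-\chi(\mu)=-\chi(\lambda)+e$. By (B1), we get $\dim F_\lambda=e-n_o(\lambda)$.
If $n_o(\lambda)=0$, the image is closed, and it is open by invariance of domain.
\end{proof}

For example, if $\lambda$ is connected and non-orientable and its complementary components are ideal polygons, the interior of $F_\lambda$ is the product of the moduli spaces of these polygons.

At the other extreme, let $\lambda$ be a multi-curve, and twist a hyperbolic surface $y$ further and further along each component, to the left or to the right.
The gap of a lift of such a component collapses to its forward or its backward endpoint respectively, as seen from either side.
So the limit is the surface $y$ cut along $\lambda$, with the same sign on the two sides of each curve.
These limits are dense in the linear subspace of $\reals^e$ where the two signed boundary lengths of each curve agree, which has codimension $n_o(\lambda)$.
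By \cref{strata} and invariance of domain, the interior of $F_\lambda$ is exactly this subspace.

For a general lamination we have the following description of limits of earthquakes. It contrasts with Thurston's compactification, in which all earthquake rays along $\nu$ have the same limit.

\begin{corollary}
For $y\in\teich(S)$ and non-zero $\nu\in\ml(S)$, the ray $E_y(t\nu)$ converges in $\hteich(S)$ as $t\to\infty$.
Its limit is the point of $\hteich_{|\nu|}$ given by the hyperbolic structure of $y$ on $S\setminus|\nu|$, framed by the forward endpoints of the boundary leaves.
\end{corollary}
\begin{proof}
We have $t\nu\to(|\nu|,0)$. Apply \cref{earthquake} with base point $y$. Since $m=0$, \cref{gap} gives $w_g=g^+$.
\end{proof}

\section{Cotangent sphere and Thurston's boundary}
We end by comparing the two boundaries.
Thurston's boundary is identified with the unit cotangent sphere at $x$ by $[\nu]\mapsto d\log\ell_\nu$, and the boundary of $\hteich(S)$ is identified with the unit tangent sphere by $\Psi_x$.

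\begin{theorem}
\label{polarity}
For $[\nu]\in\pml(S)$ and $L\in\hteich_\lambda$, the following are equivalent.
\begin{enumerate}[(1)]
\item Some sequence in $\teich(S)$ converges to $[\nu]$ in Thurston's compactification and to $L$ in $\hteich(S)$.
\item $|\nu|\subset\lambda$.
\item $d\log\ell_\nu(\Psi_x(L))=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cref{exposing}, condition (3) says that $\Psi_x(L)\in F_{|\nu|}$.
As $\Psi_x(L)$ is an interior point of $F_\lambda$, this is equivalent to $F_\lambda\subset F_{|\nu|}$, and so to (2) by \cref{faces}.

If $y_n\to[\nu]$, then $t_nL_{y_n}\to\nu$ for some $t_n\to0$ \cite{Bo88}.
So the $L_{y_n}$-mass of any neighbourhood of a leaf of $\nu$ tends to infinity. Hence (1) implies (2).

Conversely, fix $[\nu]$. The set of $L$ satisfying (1) is closed, and $\hteich_{|\nu|}$ is dense in the set $\Psi_x^{-1}(F_{|\nu|})$ of those satisfying (3).
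We may therefore assume that $\lambda=|\nu|$.
Let $p$ represent $\widehat E_x^{-1}(L)$, and define $\nu_t\in\ml(S)$ by $d\ell_{\nu_t}=p+t\,d\ell_\nu$.
By \eqref{ray}, the convex functions $q\mapsto\|t\,d\ell_\nu+p+q\|-\|t\,d\ell_\nu\|$ converge to $q\mapsto N_{|\nu|}(p+q)$.
Integrating their gradients gives $\Phi_x(\nu_t)\to\Psi_x(L)$, that is, $E_x(\nu_t)\to L$.

On the other hand, $\nu_t/t\to\nu$ by \cref{cotangent}.
For every simple closed curve $c$ we have $|\ell_c(E_x(\nu_t))-i(\nu_t,c)|\le\ell_c(x)$; see \cite{K83,Pa}.
So $E_x(\nu_t)\to[\nu]$ in Thurston's compactification.
\end{proof}

\end{document}
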